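\documentclass[onecolumn,pre]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{The spectrum of random regular graphs beyond order $1/N$:\\ the two-loop solution and the band at all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the corrections to the average eigenvalue distribution of uniform random regular graphs of degree $c\ge3$ beyond the known $O(1/N)$ term. We prove that the distribution has an expansion to all orders in $1/N$, and we sum, at every order, the divergent multi-loop series that gives the coefficient inside the band. Each coefficient consists there of a real-analytic density and finitely many delta peaks. The peaks first appear at order $N^{-(c-1)}$, at the eigenvalues $0$ and $-1$, and those of all orders together form a dense set. The expansion remains valid in spectral windows of width $N^{-1/3+\epsilon}$. The $O(1/N^2)$ correction is obtained explicitly, in terms of geometrically convergent series.
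\end{abstract}

\maketitle

\section{Introduction}

Random regular graphs are the simplest finite systems that look locally like a Bethe lattice. They differ from a tree through loops of all lengths, and this difference is the starting point of the loop expansions developed for spin systems and for Anderson localization \cite{Lucibello,Altieri,Baroni}. The spectrum of the adjacency matrix is a natural place to examine such an expansion, since one may hope to carry it out exactly.

For degree $c$ and $N\to\infty$ nodes, the eigenvalue distribution tends to the Kesten--McKay law \cite{Kesten,McKay}, supported on the band $|\lambda|\le 2\sqrt{c-1}$. Metz, Parisi and Leuzzi \cite{MPL} computed the $O(1/N)$ correction with the replica method. Their result is a sum over single loops, which diverges inside the band and is resummed as a geometric series. It agrees with Johnson's limit theorem for analytic test functions \cite{Johnson}, and it was recovered by another replica scheme in \cite{Lopez}.

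Rigorous work has advanced in two directions. The first concerns expansions in $1/N$. Friedman \cite{Friedman} expanded the expected numbers of non-backtracking walks in order to bound the second eigenvalue. For graphs built from random permutations, Chen, Garza-Vargas, Tropp and van Handel \cite{CGTV} showed that smooth spectral averages have an expansion to all orders, whose coefficients are Schwartz distributions. They located the supports of these distributions, and explicit first-order terms are known for related models \cite{Bowen}. The second direction concerns local laws and universality \cite{BHY,HMY,HHW,OpenAI}, together with linear statistics on scales larger than $1/\ln N$ \cite{Lee}. The local results reach much finer scales than ours, but they do not give the corrections to the mean. We know of no earlier computation of the $O(1/N^2)$ term, and of no description of the higher coefficients inside the band.

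These coefficients present a difficulty that is absent at one loop. A diagram with several loops has resonances that depend on the lengths of its lines, and they may approach the band or fall on it. Infinitely many such diagrams must be added, with exponentially growing weights. It is not clear beforehand that the sum is a function, or even a measure.

Here we solve this problem for the ensemble of \cite{MPL}, with complete proofs. We first extend the expansion of \cite{CGTV} to uniform simple graphs (Theorem~\ref{th1}). Our main general result (Theorem~\ref{th2}) is that, inside the band, the coefficient of every power $N^{-k}$ is a real-analytic density plus finitely many delta peaks. We identify all the points that carry a peak at some order, and we show that there are no peaks before $k=c-1$. As a consequence the whole expansion, including the formula of \cite{MPL}, holds in windows of width $N^{-1/3+\epsilon}$. We then compute the $O(1/N^2)$ correction explicitly on the whole real line (Theorem~\ref{th3}).

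Several ingredients are borrowed. The remainder estimate uses the polynomial method of \cite{CGTV,CGvH}. The grouping of walks by the shape of the subgraph they cover goes back to \cite{Friedman}, and a finiteness argument on the lengths of the lines is used in \cite{FK} to control eigenvalues outside the band. The subtraction of subdiagrams is analogous to that of \cite{Altieri}. The step that crosses the band is the factorization in Lemma~\ref{lem}.

Section~\ref{s2} fixes the notation, and Sec.~\ref{s3} writes each coefficient as a sum over diagrams. Section~\ref{s4} sums the diagrams inside the band at arbitrary order. Section~\ref{s5} gives the two-loop formula, and Sec.~\ref{s6} lists what remains open. Appendix~\ref{apA} proves the remainder bound and derives the weights of the diagrams. Appendix~\ref{apB} compares the results with known facts.

\section{The ensemble and its non-backtracking walks}\label{s2}

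Let $A$ be the adjacency matrix of a uniformly chosen simple $c$-regular graph on $N$ nodes, where $c\ge3$ is fixed, $N>c$ and $cN$ is even. We write $\langle\dots\rangle$ for the average, and we set $\kappa=c-1$, $\lambda_b=2\sqrt\kappa$ and $\NN=\{1,2,\dots\}$. Constants $C$ may depend on $c$ and on the order considered, but never on $N$. The average eigenvalue distribution and the resolvent are
\begin{equation}
\rho^{(N)}[f]=\frac1N\langle\Tr f(A)\rangle,\qquad R^{(N)}(z)=\frac1N\langle\Tr(z-A)^{-1}\rangle .
\end{equation}
We parametrize $z$ by the cavity Green function $g$,
\begin{equation}\label{zg}
z=\frac1g+\kappa g,\qquad |g|<\kappa^{-1/2}.
\end{equation}
When $z=\lambda-i\eta$ approaches the band from below, $g$ tends to the point
\begin{equation}\label{gband}
g(\lambda)=\frac{\lambda+i\sqrt{\lambda_b^2-\lambda^2}}{2\kappa}
\end{equation}
of the circle $|g|=\kappa^{-1/2}$.

Consider a multigraph $H$ with $v$ nodes, $e$ edges and degrees $d_x\le c$. A self-loop counts twice in $d_x$ and in the adjacency matrix $A_H$. The \emph{excess} of $H$ is $\chi=e-v=\frac12\sum_x(d_x-2)$. Let $B_H$ be the non-backtracking matrix on the $2e$ oriented edges, so that $\Tr B_H^L$ counts closed non-backtracking walks of length $L$. The Ihara--Bass formula \cite{Bass} can be written as
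\begin{equation}\label{IB}
D_H(g)\equiv\det(1-gB_H)=(1-g^2)^{\chi}g^{v}\det\left[z-A_H-g(c-\Delta_H)\right],
\end{equation}
where $\Delta_H={\rm diag}(d_x)$. The generating function of the walks is
\begin{equation}
\Lambda_H(g)=\sum_{L\ge1}g^L\Tr B_H^L=-g\,\partial_g\ln D_H(g).
\end{equation}
For a $c$-regular multigraph $G$ on $N$ nodes, the logarithmic derivative of Eq.~(\ref{IB}) gives
\begin{equation}\label{trace}
\frac1N\Tr(z-A_G)^{-1}=\frac{g}{1-g^2}+\frac1N\,\frac{g}{1-\kappa g^2}\,\Lambda_G(g).
\end{equation}
The first term is the resolvent of the Kesten--McKay law. Expanding in $g$, we also see that $\Tr B_G^L$ is the trace of a fixed polynomial in $A_G$.

Averages are computed in the pairing model \cite{Bollobas}: each node has $c$ half-edges, and these are matched uniformly at random. We denote this average by $\EE$. A \emph{defect} is a self-loop or a pair of parallel edges between distinct nodes, and $X$ is the number of defects. Conditioning on $X=0$ gives the uniform simple graph.

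\section{The $1/N$ expansion as a sum over diagrams}\label{s3}

The indicator of simplicity is an alternating sum over sets $S$ of defects,
\begin{equation}\label{IE}
\mathbf 1_{X=0}=\sum_S(-1)^{|S|}=\sum_{j\ge0}(-1)^j\binom Xj .
\end{equation}
Each term leads to a rational function of $N$, to which the polynomial method applies. The terms decay fast enough in $j$ to be summed. This is done in Appendix~\ref{apA}, with the following outcome.

\begin{theorem}\label{th1}
There are real distributions $\rho_0,\rho_1,\dots$ supported in $[-c,c]$ such that, for every $s\ge1$ and every smooth $f$,
\begin{equation}\label{exp}
\Big|\rho^{(N)}[f]-\sum_{k<s}\frac{\rho_k[f]}{N^k}\Big|\le\frac{C}{N^s}\,\|f\|_{C^{3s+1}[-c,c]} .
\end{equation}
\end{theorem}

The Stieltjes transform $R_k(z)$ of $\rho_k$ is analytic outside $[-c,c]$. By Eq.~(\ref{trace}), for $k\ge1$ and small $g$,
\begin{equation}\label{Rk}
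R_k(z)=\frac{g}{1-\kappa g^2}\,w_k(g),
\end{equation}
where the coefficient of $g^L$ in $w_k$ is the coefficient of $N^{1-k}$ in $\langle\Tr B^L\rangle$.

To find $w_k$, multiply $\Tr B^L$ by Eq.~(\ref{IE}). The result is a sum over pairs formed by a walk $\gamma$ and a set $S$ of defects. Let $H$ be the connected component of $\gamma\cup S$ that contains $\gamma$. It is a \emph{diagram}, by which we mean a connected multigraph with all degrees between $2$ and $c$. The pairs that cover $H$ exactly have the signed generating function
\begin{equation}\label{ZH}
Z_H(g)=\sum_{F\subseteq E(H)}(-1)^{|E(H)\setminus F|}\,\sigma(F)\,\Lambda_F(g),
\end{equation}
where $\sigma(F)$ is $1$ if the subgraph $F$ is simple and $0$ otherwise. Indeed, the pairs contained in $F$ add up to $\sigma(F)\Lambda_F$, and Eq.~(\ref{ZH}) follows by M\"obius inversion.

The remaining defects of $S$ form an arbitrary set of defects on the $N-v$ nodes outside $H$. Their alternating sum gives the probability $p_N(v,e)$ that these nodes carry no defect, given the $e$ edges of $H$. After division by $p_N(0,0)$, the weight of $H$ is
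\begin{equation}\label{weight}
\frac{(N)_v\prod_x(c)_{d_x}}{|\Aut H|\prod_{i=1}^e(cN-2i+1)}\,\frac{p_N(v,e)}{p_N(0,0)}
\simeq\frac{\mu_H}{N^\chi}\sum_{i\ge0}\frac{P_{\chi,i}(e)}{N^i},\qquad
\mu_H=\frac{\prod_x(c)_{d_x}}{|\Aut H|\,c^{e}} .
\end{equation}
Here $(n)_d$ is a falling factorial, and automorphisms act on half-edges. Appendix~\ref{apA} justifies this expansion order by order. It shows that the $P_{\chi,i}$ are \emph{polynomials} in $e$, with $P_{\chi,0}=1$ and
\begin{equation}\label{P01}
P_{0,1}(e)=\frac{e^2}{c}-\frac{e(e-1)}2+\frac{\kappa(c-2)e}{2}.
\end{equation}
We obtain the identity of power series
\begin{equation}\label{wk}
w_k(g)=\sum_{H:\ \chi\le k-1}\mu_H\,P_{\chi,k-1-\chi}(e)\,Z_H(g).
\end{equation}

A diagram of excess zero is a loop of length $\ell$. It has $\mu_H=\kappa^\ell/2\ell$, with $Z_H=2\ell g^\ell/(1-g^\ell)$ for $\ell\ge3$ and $Z_H=0$ for $\ell\le2$. Hence
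\begin{equation}
w_1(g)=\sum_{\ell\ge3}\kappa^\ell\frac{g^\ell}{1-g^\ell},
\end{equation}
which is the loop series of \cite{MPL}.

A diagram of positive excess arises from a \emph{kernel} $K$, a diagram with all degrees at least three, by replacing each edge $b$ with a path of length $\ell_b$. We call it $K_\ell$ and write $|\ell|=\sum_b\ell_b$. There are finitely many kernels of each excess. Each node of degree two contributes a factor $\kappa$ to $\mu_H$, so the sum over diagrams with kernel $K$ takes the form
\begin{equation}\label{kernel}
\mu_K\,\kappa^{-e(K)}\sum_{\ell\in\NN^{E(K)}}\kappa^{|\ell|}P(|\ell|)\,Z_{K_\ell}(g),
\end{equation}
with $P$ a polynomial. Walks and defects use each path entirely or not at all. In Eq.~(\ref{ZH}) we may therefore let $F$ range over the subsets of $E(K)$.

\section{The eigenvalue distribution inside the band at arbitrary order}\label{s4}

Fix a point $\lambda_0$ with $|\lambda_0|<\lambda_b$, and let $g_0=g(\lambda_0)$. Fix also a radius $r$ with $\kappa^{-1/2}<r<\kappa^{-1/3}$. The series (\ref{wk}) diverges at $g_0$, and our task is to continue it along the segment $[0,g_0]$ and slightly beyond.

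\subsection{The zeros of $D_H$}

A \emph{caged state} of $H$ at $\lambda$ is an eigenvector of $A_H$, with eigenvalue $\lambda$, that vanishes on all nodes of degree smaller than $c$. Let $\nu_H(\lambda)$ be the dimension of the space of these states. No edge can be added at their support, so they survive in any larger multigraph of degrees at most $c$. Thus $\nu_H(\lambda)$ does not decrease when $H$ is enlarged.

For any vector $\psi$,
\begin{equation}\label{Im}
{\rm Im}\,\psi^\dagger\left[z-A_H-g(c-\Delta_H)\right]\psi
=-{\rm Im}\,g\,\sum_x\left(|g|^{-2}-\kappa+c-d_x\right)|\psi_x|^2 .
\end{equation}
By Eq.~(\ref{IB}), $D_H$ has no non-real zero with $|g|<\kappa^{-1/2}$. At $g=g_0$, Eq.~(\ref{Im}) shows that the null vectors of the matrix in brackets are exactly the caged states at $\lambda_0$. Their space is invariant under the Hermitian matrices $A_H$ and $\Delta_H$. The matrix in brackets therefore splits into $z-\lambda_0$ on this space and a block that is invertible at $g_0$. Since $dz/dg\ne0$ at $g_0$, we conclude that \emph{$D_H$ has no zero on $[0,g_0)$, and it vanishes at $g_0$ to order exactly $\nu_H(\lambda_0)$.}

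We need this information uniformly in the lengths. Give each edge $b$ of a kernel $K$ a variable $t_b$, and let $\mathcal D_K(t)=\det(1-TB_K)$, where the diagonal matrix $T$ assigns $t_b$ to both orientations of $b$. This is the inverse of the edge zeta function \cite{ST}. Its product formula over primitive closed walks shows that $D_{K_\ell}(g)=\mathcal D_K(t)$ at $t_b=g^{\ell_b}$, and that setting $t_b=0$ deletes the edge $b$.

We now allow $\ell_b=\infty$, and we agree that such an edge is deleted from $K_\ell$. Let $I(\ell)$ be the set of infinite edges. Define the polynomial $\mathcal D_\ell(g,t)$ by substituting $t_b=g^{\ell_b}$ in $\mathcal D_K$ for the finite edges, while keeping the variables $t_b$ with $b\in I(\ell)$.

\begin{lemma}\label{lem}
There are an integer $M\ge3$ and a convex open neighborhood $U\subset\{|g|<r\}$ of $[0,g_0]$ such that, for every $\ell\in(\NN\cup\{\infty\})^{E(K)}$,
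\begin{equation}\label{fact}
\mathcal D_\ell(g,t)=(g-g_0)^{\nu}\,\widetilde{\mathcal D}_\ell(g,t),\qquad\nu=\nu_{K_\ell}(\lambda_0),
\end{equation}
where the polynomial $\widetilde{\mathcal D}_\ell$ has no zero with $g\in U$ and all $|t_b|\le2r^M$.
\end{lemma}

\emph{Proof.} First fix $\ell$, and write $\mathcal D_\ell=(g-g_0)^{\nu'}\widetilde{\mathcal D}_\ell$ with $\nu'$ maximal. Setting $t=0$ shows that $\nu'\le\nu$. Suppose that $\nu'<\nu$. If we restore the infinite edges with arbitrary finite lengths $n_b$, the caged states survive, so the determinant vanishes at $g_0$ to order at least $\nu$. Hence $\widetilde{\mathcal D}_\ell(g_0,t)=0$ whenever $t_b=g_0^{n_b}$ for all $b\in I(\ell)$. The powers of $g_0$ are distinct, and a polynomial that vanishes on a product of infinite sets is zero. This contradicts the maximality of $\nu'$. Thus $\nu'=\nu$, and $\widetilde{\mathcal D}_\ell(g,0)\neq0$ on $[0,g_0]$. By continuity, the lemma holds for this $\ell$ with some $M_\ell$ and $U_\ell$.

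Consider the vectors $\ell'$ that agree with $\ell$ on its finite edges and satisfy $\ell'_b\ge M_\ell$ on $I(\ell)$. For each of them, $\mathcal D_{\ell'}$ is obtained from $\mathcal D_\ell$ by substitutions $t_b=g^{\ell'_b}$ with $|t_b|\le r^{M_\ell}$. The same $M_\ell$ and $U_\ell$ therefore work for $\ell'$. These vectors form an open neighborhood of $\ell$ in the compact space $(\NN\cup\{\infty\})^{E(K)}$. Choose a finite subcover, take the largest $M_\ell$, and intersect the $U_\ell$. \hfill$\square$

We shrink $U$ so that its closure contains no real point with $|g|\ge1/\kappa$.

\subsection{Summation over the lengths}

Call an edge \emph{long} if $\ell_b\ge M$. We split the sum (\ref{kernel}) into finitely many blocks, each specified by the set $J$ of long edges and by the lengths of the short ones.

Within a block, consider a term $F$ of Eq.~(\ref{ZH}). Apply Lemma~\ref{lem} to the vector that equals $\ell_b$ on the short edges of $F$ and $\infty$ elsewhere. This gives
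\begin{equation}\label{LF}
\Lambda_F(g)=-\frac{\nu g}{g-g_0}-\frac{g\,\partial_g\widetilde{\mathcal D}+\sum_{b\in J}\ell_b\,t_b\,\partial_{t_b}\widetilde{\mathcal D}}{\widetilde{\mathcal D}},
\end{equation}
evaluated at $t_b=g^{\ell_b}$ for $b\in F\cap J$, with all other $t_b=0$. The quantities $\nu$ and $\widetilde{\mathcal D}$ depend only on the short edges of $F$. So does $\sigma(F)$, because a path of length at least three lies in no defect.

Suppose that $J$ is not empty. The alternating sum over $F\cap J$ then cancels the first term of Eq.~(\ref{LF}). From the Taylor series of the second term, it retains only the monomials that contain every $t_b$ with $b\in J$. The block is thus a finite linear combination of series
\begin{equation}\label{block}
\sum_{n\in\NN^J}\alpha_n(g)\prod_{b\in J}\ \sum_{\ell_b\ge M}\ell_b^{\,j_b}\left(\kappa g^{n_b}\right)^{\ell_b},
\end{equation}
with fixed integers $j_b\ge0$. The functions $\alpha_n$ are analytic on $U$. By Lemma~\ref{lem} and Cauchy's estimate, $|\alpha_n(g)|\le C(2r^M)^{-|n|}$ on compact subsets of $U$.

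Each inner sum in Eq.~(\ref{block}) is a rational function of $\kappa g^{n_b}$, whose only pole is at $\kappa g^{n_b}=1$. For $n_b=1,2$ the poles are $g=1/\kappa$ and $g=\pm\kappa^{-1/2}$, which lie outside $\overline U$. For $n_b\ge3$ we have $|\kappa g^{n_b}|\le\kappa r^3<1$. In all cases the rational function is bounded on $U$ by $Cr^{Mn_b}$. The general term of Eq.~(\ref{block}) is then $O(2^{-|n|})$, so the block is analytic on $U$.

The diagrams of excess zero are treated in the same way. They give $\sum_{n\ge1}\sum_{\ell\ge3}P(\ell)(\kappa g^n)^\ell$, which is analytic on $U$ once the inner sums are written as rational functions.

Only the blocks with $J=\emptyset$ remain. Each is a single diagram, whose $Z_H$ is rational and has at most a simple pole in $U$, located at $g_0$. Since $g/(1-\kappa g^2)=-g^{-1}dg/dz$, Eq.~(\ref{Rk}) continues to
\begin{equation}\label{pole}
R_k(z)=\frac{a_k(\lambda_0)}{z-\lambda_0}+\text{a function analytic near }\lambda_0,
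\end{equation}
with the real residue
\begin{equation}\label{ak}
a_k(\lambda_0)=\sum_H\mu_H\,P_{\chi,k-1-\chi}(e)\sum_{F\subseteq E(K)}(-1)^{|E(K)\setminus F|}\,\sigma(F)\,\nu_F(\lambda_0).
\end{equation}
Here $H=K_\ell$ runs over the finitely many diagrams with $1\le\chi\le k-1$ and no long edge. The continuation coincides with the true Stieltjes transform on the convex set $U\cap\{|g|<\kappa^{-1/2}\}$, because both are analytic there and they agree near $g=0$. Stieltjes inversion now shows that, near $\lambda_0$, the distribution $\rho_k$ is an analytic density plus $a_k(\lambda_0)\,\delta(\lambda-\lambda_0)$.

\subsection{The delta peaks}

Let $\psi$ be a caged state of a simple graph $F$. Keep only the edges that touch the support of $\psi$, and let $F'$ be a component of the resulting graph. The restriction of $\psi$ is caged in $F'$. By the eigenvalue equation, a node of $F'$ outside the support has at least two neighbors in the support. Hence $F'$ is a diagram, the support has $n\ge2$ nodes in $F'$, and
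\begin{equation}\label{prune}
\chi(F')\ge n(c-2)/2\ge c-2 .
\end{equation}
The eigenvalue of $\psi$ is also an eigenvalue of the graph induced on these $n$ nodes. Moreover, if $F'$ is contained in a diagram $H$, the degree formula for the excess gives $\chi(F')\le\chi(H)$, with equality only for $F'=H$.

Let $\chi_*(\lambda)$ be the least excess of a simple diagram with a caged state at $\lambda$. It follows that $a_k(\lambda)=0$ for $k\le\chi_*(\lambda)$. For $k=\chi_*+1$, only the terms with $F=H$ survive in Eq.~(\ref{ak}). A minimal diagram equals its own $F'$, so its paths have length at most two and it does occur in the sum. Therefore
\begin{equation}\label{first}
a_{\chi_*+1}(\lambda)=\sum_{H\text{ simple},\ \chi(H)=\chi_*}\mu_H\,\nu_H(\lambda)>0 .
\end{equation}

The value $\chi_*(\lambda)$ is finite exactly when $\lambda$ is an eigenvalue of a finite simple graph with degrees at most $c$. Necessity is clear. For sufficiency we use the mirror states familiar from quantum percolation \cite{KE}. Take two copies of the graph, and join the two copies of each node $x$ to $c-d_x$ new common neighbors. The antisymmetric combination of the two eigenvectors is caged. These eigenvalues are dense in the band, since the complete $\kappa$-ary tree with $h$ levels has the eigenvalues $\lambda_b\cos[\pi j/(h+1)]$, $1\le j\le h$.

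Finally, equality holds throughout Eq.~(\ref{prune}) only if the support has two nodes and all other nodes have degree two. The state is then $(1,-1)$ on a pair of twins. Non-adjacent twins have $c$ common neighbors, $\lambda=0$ and $|\Aut H|=2\,c!$. Adjacent twins have $c-1$ common neighbors, $\lambda=-1$ and $|\Aut H|=2(c-1)!$. Inserting these values in Eq.~(\ref{first}) completes the proof of the following statement.

\begin{theorem}\label{th2}
For every $k\ge1$ and $|\lambda|<\lambda_b$,
\begin{equation}\label{struct}
\rho_k(\lambda)=\frac{{\rm Re}\,w_k(g(\lambda))}{\pi\sqrt{\lambda_b^2-\lambda^2}}+\sum_{\lambda'}a_k(\lambda')\,\delta(\lambda-\lambda').
\end{equation}
The first term, extended by continuity at the points $\lambda'$, is real-analytic on the whole open band. The sum is finite, and each $\lambda'$ is an eigenvalue of a simple graph with at most $2(k-1)/(c-2)$ nodes.

A point of the open band carries a peak at some order if and only if it is an eigenvalue of a finite simple graph with degrees at most $c$. Such points are dense, and the first weight at each of them is given by Eq.~(\ref{first}). There are no peaks in the open band for $k\le c-2$. For $k=c-1$ there are exactly two, with
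\begin{equation}\label{twins}
a_{c-1}(0)=\frac{c!}{2}\left(\frac{c-1}{c}\right)^{c},\qquad a_{c-1}(-1)=\frac{c!}{2}\left(\frac{c-1}{c}\right)^{c-1}.
\end{equation}
\end{theorem}

This regularity allows us to shrink the test function. Let $f$ be smooth and supported in $[-1,1]$, and put $f_\eta(\lambda)=f((\lambda-\lambda_0)/\eta)$. Assume that the window $[\lambda_0-\eta,\lambda_0+\eta]$ stays in a fixed compact part of the open band. Then, for every $s$ and every $\epsilon>0$,
\begin{equation}\label{meso}
\rho^{(N)}[f_\eta]=\sum_{k<s}\frac{\rho_k[f_\eta]}{N^k}+O(N^{-s})\qquad\text{uniformly for }\eta\ge N^{-1/3+\epsilon}.
\end{equation}
To see this, apply Theorem~\ref{th1} at a higher order $s'$. The remainder is $O(N^{-s'}\eta^{-3s'-1})=O(N^{1/3-3\epsilon s'})$, which is $O(N^{-s})$ for large $s'$. The terms with $s\le k<s'$ are also $O(N^{-s})$, because Theorem~\ref{th2} gives $|\rho_k[f_\eta]|\le C\sup|f|$ with no loss of derivatives.

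\section{The two-loop series and the final expression for $\rho_2(\lambda)$}\label{s5}

There are three kernels of excess one. The \emph{theta} has three edges between two nodes. The \emph{dumbbell} has two self-loops joined by an edge, and the \emph{figure eight} has two self-loops at one node. Set
\begin{equation}
\beta=\frac{(c-2)^2}{c\kappa},\qquad y_n=\kappa g^n .
\end{equation}
The prefactors in Eq.~(\ref{kernel}) are then $\beta/12$, $\beta/8$ and $(c-2)(c-3)/(8c\kappa)$, respectively.

We begin with the diagrams that are not simple. Let $\Lambda_\ell=2\ell g^\ell/(1-g^\ell)$, with $\ell\ge3$. By Eq.~(\ref{ZH}), a theta with lengths $(1,1,\ell-1)$ has $Z_H=-2\Lambda_\ell$. A figure eight with lengths $(1,\ell)$ or $(2,\ell)$ has $Z_H=-\Lambda_\ell$. All other non-simple diagrams of excess one have $Z_H=0$. These terms combine with the correction (\ref{P01}) to the single loop and give $\sum_{\ell\ge3}(\kappa^\ell/2\ell)\,\xi(\ell)\Lambda_\ell$, where
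\begin{equation}\label{xi}
\xi(\ell)=P_{0,1}(\ell)-\ell\left[\frac{(c-2)^2}{c}+\frac{(c-2)(c-3)}2\right]=\frac{\ell\left[5c-8-(c-2)\ell\right]}{2c}.
\end{equation}
Expanding $\Lambda_\ell$ and summing over $\ell$, we can write this contribution as $g\,\partial_g\Phi_{\rm o}$, with
\begin{equation}\label{Po}
\Phi_{\rm o}(g)=\sum_{n\ge1}\frac{y_n^3\left[2\kappa-(3c-4)y_n\right]}{2cn\,(1-y_n)^2}.
\end{equation}

For the simple diagrams we need the determinants, which are of size at most six:
\begin{align}
\mathcal D_{\rm theta}&=(1-t_1t_2-t_2t_3-t_3t_1)^2-4t_1^2t_2^2t_3^2,\\
\mathcal D_{\rm dumbbell}&=(1-t_1)^2(1-t_2)^2\left[1-t_3^2\,\frac{2t_1}{1-t_1}\,\frac{2t_2}{1-t_2}\right].\label{Ddb}
\end{align}
The figure eight corresponds to $t_3=1$ in Eq.~(\ref{Ddb}). For both shapes, the subtraction in Eq.~(\ref{ZH}) removes the factors in front of the bracket. We expand the logarithm of the bracket and sum over loop lengths $\ell_1,\ell_2\ge3$ and, for the dumbbell, over $\ell_3\ge1$. The two shapes together contribute $g\,\partial_g\Phi_\infty$, with
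\begin{equation}\label{Pinf}
\Phi_\infty(g)=\frac{c-2}{8c\kappa}\sum_{n\ge1}\frac{U_n^2}{n}\,\frac{c-3+y_{2n}}{1-y_{2n}},\qquad
U_n=2^n\sum_{m\ge n}\binom{m-1}{n-1}\frac{y_m^3}{1-y_m}.
\end{equation}

For the theta, the subtraction leaves $\Theta(t)=\mathcal D_{\rm theta}/\prod_{b<b'}(1-t_bt_{b'})^2$. Factoring the difference of squares and expanding both logarithms gives
\begin{equation}\label{lnT}
-\ln\Theta(t)=2\sum_{m}\,W_m\,t_1^{n-m_1}t_2^{n-m_2}t_3^{n-m_3},\qquad
W_m=\frac{4^{m_0}(n-1)!}{(2m_0)!\,m_1!\,m_2!\,m_3!}.
\end{equation}
Here $n=2m_0+m_1+m_2+m_3$, and the sum runs over integers $m_0,\dots,m_3\ge0$ for which the three exponents are positive.

A theta is simple when at most one of its lengths equals one. For $c=3$, a few short thetas have to be kept in closed form. Let $\mathcal E$ be empty for $c\ge4$. For $c=3$, let it consist of the ten orderings of $(1,2,2)$, $(1,2,3)$ and $(2,2,2)$. The generating function of the remaining simple triples is
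\begin{equation}
Y(x_1,x_2,x_3)=\frac{x_1x_2x_3\,(x_1x_2+x_2x_3+x_3x_1-2x_1x_2x_3)}{(1-x_1)(1-x_2)(1-x_3)}-\sum_{\ell\in\mathcal E}x_1^{\ell_1}x_2^{\ell_2}x_3^{\ell_3}.
\end{equation}
The simple thetas thus contribute $g\,\partial_g\Phi_\theta$, with
\begin{equation}\label{Pth}
\Phi_\theta(g)=\frac\beta6\sum_mW_m\,Y(y_{n-m_1},y_{n-m_2},y_{n-m_3})-\frac{\beta}{12}\sum_{\ell\in\mathcal E}\kappa^{|\ell|}\ln\Theta(g^{\ell_1},g^{\ell_2},g^{\ell_3}).
\end{equation}
Altogether,
\begin{equation}\label{w2}
w_2(g)=g\,\partial_g\left[\Phi_{\rm o}(g)+\Phi_\infty(g)+\Phi_\theta(g)\right].
\end{equation}

We now check that the series converge beyond the band. Take $r$ slightly larger than $\kappa^{-1/2}$, and let $|g|\le r$ stay away from $1/\kappa$ and $\pm\kappa^{-1/2}$. Then $y_n$ and $1/(1-y_n)$ are bounded uniformly in $n$, and the terms of Eq.~(\ref{Po}) are $O(r^{3n})$. In Eq.~(\ref{Pinf}) we have $|U_n|\le Cu^n$, with $u=2r^3/(1-r^3)$. For $c\ge4$ one has $u<1/2$. For $c=3$ the summand carries an extra factor $y_{2n}$, and $ru<0.78$.

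Every simple triple dominates, coordinate by coordinate, an ordering of $(1,2,2)$. For $c=3$, every simple triple outside $\mathcal E$ dominates an ordering of $(1,2,4)$, $(1,3,3)$ or $(2,2,3)$. The series in Eq.~(\ref{Pth}) is therefore bounded by a constant times the sum of the positive series (\ref{lnT}) at $t_b=r^{\ell_b}$, over these minimal triples. The latter series converge geometrically if $t_1t_2+t_2t_3+t_3t_1+2t_1t_2t_3<1$. At $r=\kappa^{-1/2}$ the left side is below $0.63$ for $c\ge4$, and below $0.84$ for $c=3$.

Hence Eq.~(\ref{w2}) is meromorphic on $|g|<r$. Its poles can lie only at $1/\kappa$, at $\pm\kappa^{-1/2}$, and at the zeros of the determinants of the thetas in $\mathcal E$.

\subsection{$|\lambda|>\lambda_b$: the isolated eigenvalues}

Each of the three functions in Eq.~(\ref{w2}) has a double pole at $g=1/\kappa$, that is, at $\lambda=c$. Appendix~\ref{apB} shows that the singular parts cancel exactly. For $c\ge4$, $R_2$ is therefore analytic outside the band.

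For $c=3$ we must examine $\mathcal E$. By Eq.~(\ref{Im}), only real zeros can occur in $|g|<2^{-1/2}$. The three determinants are
\begin{align}
(1,2,2):&\quad(1+g^2)(1-g^2)(1-g)(1+g+2g^2)(1-g^2-2g^3),\nonumber\\
(1,2,3):&\quad(1-g^3-g^4-g^5+2g^6)(1-g^3-g^4-g^5-2g^6),\label{exc}\\
(2,2,2):&\quad(1-g^4)^2(1-4g^4).\nonumber
\end{align}
The only such zeros are the positive roots $g_1$ and $g_2$ of the last factors in the first two lines. Both are simple. They produce peaks at $\lambda_i=1/g_i+2g_i$, whose weights are the values $\mu_H=4/3$ and $\mu_H=16/3$ of the two diagrams.

\subsection{$|\lambda|<\lambda_b$: the continuous band}

Inside the band we insert Eq.~(\ref{w2}) in Theorem~\ref{th2}. At this order the peaks (\ref{twins}) are present only for $c=3$, where they come from the factors $1+g+2g^2$ and $1-4g^4$ in Eq.~(\ref{exc}). We have reached the final expression.

\begin{theorem}\label{th3}
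For $|\lambda|<\lambda_b$, the $O(1/N^2)$ correction to the Kesten--McKay law is
\begin{equation}\label{final}
\rho_2(\lambda)=\frac{{\rm Re}\left\{g\,\partial_g\left[\Phi_{\rm o}+\Phi_\infty+\Phi_\theta\right]\right\}_{g=g(\lambda)}}{\pi\sqrt{\lambda_b^2-\lambda^2}}
+\delta_{c,3}\left[\frac89\,\delta(\lambda)+\frac43\,\delta(\lambda+1)\right],
\end{equation}
with $g(\lambda)$ given by Eq.~(\ref{gband}) and with the geometrically convergent series (\ref{Po}), (\ref{Pinf}) and (\ref{Pth}). For $|\lambda|>\lambda_b$, $\rho_2$ vanishes if $c\ge4$, and it equals $\frac43\delta(\lambda-\lambda_1)+\frac{16}3\delta(\lambda-\lambda_2)$ if $c=3$. As a distribution on the whole line, including the band edges, $\rho_2$ is determined by Eqs.~(\ref{Rk}) and (\ref{w2}).
\end{theorem}

The formula also gives the behavior near the edges, where $y_2\to1$. Triple poles arise only from the term $n=1$ of $\Phi_\infty$, with coefficient $\beta/2$, and from the two terms of $\Phi_\theta$ that contain $Y(y_2,y_2,y_2)$, with total coefficient $2\beta/3$. Thus $w_2\sim7\beta(1-y_2)^{-4}$, and
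\begin{equation}\label{edge}
\rho_2(\lambda)\sim\frac{7\beta\kappa^2}{\pi(\lambda_b^2-\lambda^2)^{5/2}}\qquad(|\lambda|\uparrow\lambda_b).
\end{equation}
The term $\rho_2/N^2$ becomes comparable with $\rho_0$ at a distance of order $N^{-2/3}$ from the edge.

\section{Final remarks}\label{s6}

The resummation that produces the $O(1/N)$ correction in \cite{MPL} has a counterpart at every order. A long line of a diagram causes a divergence only when it is traversed once or twice, and the resulting poles lie at $\lambda=c$ or at the band edges. Inside the band, the only singularities come from states caged in finite subgraphs. Such states are insensitive to the long lines, which is why they give ordinary delta peaks. Each order has finitely many peaks, but no interval of the band is free of them at all orders.

Several questions remain open. The expansion is asymptotic, and we make no claim about its convergence. The width $N^{-1/3+\epsilon}$ in Eq.~(\ref{meso}) is set by the remainder estimate, and we expect the formula to hold in much narrower windows. We have analyzed the band edges only at second order. At higher orders, Lemma~\ref{lem} has no direct analog there, because a diagram can have a resonance exactly at the edge that is not caged.

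It would also be interesting to add on-site disorder. Equation~(\ref{Im}) relies on the explicit cavity solution, so the summation inside the band would require a new argument.

\appendix

\section{The remainder bound and the weights of the diagrams}\label{apA}

\emph{Moments of the number of defects.} The probability that $m$ prescribed disjoint pairs of half-edges are all matched is $\prod_{i=1}^m(cN-2i+1)^{-1}\le(C/N)^m$. The constant is independent of $m$, since the geometric mean of these $m$ factors is at least that of all the factors of $(cN-1)!!$.

Call a \emph{site} a node with a self-loop, or a pair of nodes joined by at least two edges. If $X'$ is the number of sites, then $X\le c^2X'$. Distinct sites involve disjoint edges, so a union bound gives $\EE\binom{X'}{j}\le C^j/j!$. It follows that $\EE\,3^X\le C$, and hence
\begin{equation}\label{mom}
\EE\binom Xj\le C\,2^{-j}.
\end{equation}

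\emph{Polynomial test functions.} Let $h$ be a real polynomial of degree at most $q$, and let $\|h\|$ be its maximum modulus on $[-c,c]$. Put $m=q+2j+1$ and
\begin{equation}
T_j(N)=\EE\left[\binom Xj\frac1N\Tr h(A)\right].
\end{equation}
A closed walk and $j$ defects occupy a subgraph with $e\le m$ edges and $1\le v\le e+1$ nodes. Each isomorphism class contributes a constant times $(N)_v/[N\prod_{i=1}^e(cN-2i+1)]$. For $N\ge2m$ we therefore have
\begin{equation}
T_j(N)=\frac{P(1/N)}{Q(1/N)},\qquad Q(x)=\prod_{i=1}^m\left(1-\frac{2i-1}{c}\,x\right),
\end{equation}
where $P$ is a polynomial of degree at most $m$. By Eq.~(\ref{mom}), $|T_j(N)|\le\tau\equiv C2^{-j}\|h\|$. Since $0<Q(1/N)\le1$, we also have $|P(1/N)|\le\tau$ for even $N\ge2m$.

We use the interpolation bound of \cite[Sec.~3]{CGvH}. It states that, for a universal $C_0\ge2$ and $\delta=1/(C_0m)$, every real polynomial of degree at most $m$ is bounded on $[0,\delta]$ by $C_0$ times the supremum of its modulus at the points $1/n\le2\delta$, $n\in\NN$. Applied to $P(x/2)$, it gives $|P|\le C_0\tau$ on $[0,\delta/2]$.

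Markov's inequality for polynomials then gives $|P^{(i)}|\le C_im^{3i}\tau$ on the same interval. The function $1/Q$ is bounded on a complex disc of radius $1/(Cm^2)$. Its $i$th derivative is thus at most $C_im^{2i}$ on half that disc. Consequently the Taylor coefficients $T_{j,k}$ of $P/Q$ satisfy
\begin{equation}\label{Tj}
|T_{j,k}|\le Cm^{3k}\tau,\qquad\Big|T_j(N)-\sum_{k<s}\frac{T_{j,k}}{N^k}\Big|\le\frac{Cm^{3s}\tau}{N^s}.
\end{equation}
The second bound follows from Taylor's theorem when $N\ge Cm^2$. For smaller $N$ it follows from the first bound and $|T_j|\le\tau$, because $m^3/N$ is then bounded below.

Now sum Eq.~(\ref{Tj}) over $j$, with the signs of Eq.~(\ref{IE}). This expands $\EE[\mathbf 1_{X=0}N^{-1}\Tr h(A)]$ with remainder $C(q+1)^{3s}\|h\|N^{-s}$. The choice $h=1$ expands $p_N(0,0)$, whose limit $\exp[-(c^2-1)/4]$ is positive \cite{Bollobas}; see also \cite{Panafieu}. Dividing the two expansions defines $\rho_k[h]$, with $|\rho_k[h]|\le C(q+1)^{3k}\|h\|$ and a remainder of the same form.

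\emph{Smooth test functions.} Expand $f$ in Chebyshev polynomials on $[-c,c]$, with coefficients $f_q$. The Cauchy--Schwarz inequality and Parseval's identity, applied to $f(c\cos\vartheta)$, give
\[
\sum_q(q+1)^{3s}|f_q|\le C\|f\|_{C^{3s+1}[-c,c]}.
\]
We may therefore sum the previous bounds over $q$, which proves Theorem~\ref{th1}.

\emph{The weights.} The argument above shows that the coefficients of $\EE[\mathbf 1_{X=0}\Tr B^L]$ can be computed at fixed $j$ and then summed over $j$. At fixed $j$, the decomposition of Sec.~\ref{s3} is a finite identity between rational functions of $N$. At fixed $L$ and fixed order, only finitely many diagrams occur, whatever the value of $j$. Indeed, their excess is bounded, and every path of length at least three must be traversed by the walk. It remains to sum over the defects outside $H$, order by order.

Build a connected union of defects by adding one defect at a time, keeping it connected. Each addition that brings new edges brings at most two, and it raises the excess by at least one. At a given order, the defects outside $H$ therefore consist of $j_1$ isolated self-loops, $j_2$ isolated double edges, and a remainder $F_0$ taken from a finite list. The remainder is empty or has positive excess. The contribution to $p_N(v,e)$ is a constant depending on $F_0$, equal to one if $F_0$ is empty, times
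\begin{equation}\label{outside}
N^{-\chi(F_0)}\,\frac{(-\kappa/2)^{j_1}}{j_1!}\,\frac{(-\kappa^2/4)^{j_2}}{j_2!}\,
\frac{\prod_{i=0}^{v'-1}\left[1-(v+i)/N\right]}{\prod_{i=1}^{e'}\left[1-(2e+2i-1)/(cN)\right]},
\end{equation}
where $v'=v(F_0)+j_1+2j_2$ and $e'=e(F_0)+j_1+2j_2$.

Each coefficient in $1/N$ of the last ratio is a polynomial in $v$, $e$, $j_1$ and $j_2$. The sums over $j_1$ and $j_2$ thus converge absolutely, and they give $\exp[-(c^2-1)/4]$ times a polynomial in $v$ and $e$. This proves Eq.~(\ref{weight}) with polynomial $P_{\chi,i}$, and hence Eq.~(\ref{wk}).

At first order, $v$ and $e$ enter only for empty $F_0$, through the term $(j_1+2j_2)(2e/c-v)/N$. Summation replaces $j_1+2j_2$ by $-c\kappa/2$, so that
\begin{equation}
\frac{p_N(v,e)}{p_N(0,0)}\simeq1+\frac{\kappa(cv-2e)}{2N}+\dots
\end{equation}
For $v=e$, this and the first factor of Eq.~(\ref{weight}) give Eq.~(\ref{P01}).

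\section{The cancellation at $\lambda=c$ and correspondence with known results}\label{apB}

\emph{The isolated eigenvalue.} Put $\varepsilon=1-y_1$ and $V=\sum_{n\ge1}(\kappa^n-1)^{-1}$. In $\Phi_{\rm o}$ and $\Phi_\infty$, only the terms with $n=1$ are singular at $\varepsilon=0$. The singular terms of $\Phi_\theta$ are
\[
\frac\beta2\,Y(y_1,y_1,y_2)+\beta\sum_{i\ge2}Y(y_1,y_i,y_{i+1}).
\]
The residue of the last sum is evaluated with the identity
\[
\sum_{n\ge1}\frac1{(\kappa^n-1)(\kappa^{n+1}-1)}=\frac{\kappa}{(\kappa-1)^2}-V,
\]
which follows from partial fractions. Up to bounded terms, we find
\begin{align}
\Phi_{\rm o}&=-\frac{\kappa-1}{2c\,\varepsilon^2}+\frac{3\kappa-2}{c\,\varepsilon},\\
\Phi_\infty&=\frac{\beta}{2\varepsilon^2}+\frac\beta\varepsilon\left[V-3-\frac1{\kappa-1}-\frac1{\kappa^2-1}-\frac{\kappa}{(\kappa-1)^2}\right],\\
\Phi_\theta&=\frac{\beta}{2(\kappa-1)\varepsilon^2}+\frac\beta\varepsilon\left[-V-\frac2{\kappa-1}+\frac1{\kappa^2-1}\right].
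\end{align}
Since $\beta=(\kappa-1)^2/(c\kappa)$, both poles cancel in the sum. This is as expected, because the eigenvalue $c$ is simple unless the graph is disconnected. The cancellation involves all three kernels and both coefficients of $\xi(\ell)$, so it is a stringent test of Eq.~(\ref{w2}).

\emph{Triangles in cubic graphs.} For $c=3$, Eq.~(\ref{xi}) gives the mean number of triangles as $4/3+8/(3N)+O(N^{-2})$. This can be checked directly. Let $\mathcal G_N=6^{-N}(3N-1)!!\,p_N(0,0)$ be the number of labeled cubic graphs. A triangle that shares no edge with another triangle can be contracted to a node, so the mean number of such triangles is $(N)_3\,\mathcal G_{N-2}/\mathcal G_N=4/3+O(N^{-2})$. The other triangles come, at this order, from adjacent twins, and they add $2\cdot4/(3N)$.

\emph{Singular adjacency matrices.} Lei \cite{Lei} has proved that $\det A=0$ with probability asymptotic to $\frac{c!}2(1-1/c)^cN^{2-c}$, the leading cause being a pair of twins. This agrees with the weight $a_{c-1}(0)$ in Eq.~(\ref{twins}). Theorem~\ref{th2} concerns smoothed averages, and it does not imply that result.

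\emph{The band edges.} In the variable $x=\lambda/\sqrt\kappa$, the Kesten--McKay density near the edges is asymptotic to $\beta^{-1}$ times the semicircle, and Eq.~(\ref{edge}) becomes $7\beta/[\pi(4-x^2)^{5/2}]$. For the Gaussian orthogonal ensemble, the second correction to the resolvent is $(x^2+3)(x^2-4)^{-5/2}-x(x^2-4)^{-2}$ \cite{WF}. Its density behaves as $7/[\pi(4-x^2)^{5/2}]$. The two singularities coincide if the Gaussian matrix has size $N/\beta$, which is the identification required by edge universality \cite{HMY}.

\end{document}
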